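\documentclass[letterpaper,draftclsnofoot,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,bm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{coroll}{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\G}{\mathsf G}
\newcommand{\T}{\mathsf T}
\newcommand{\Sa}{\mathsf S}
\newcommand{\Ca}{\mathsf C}
\newcommand{\K}{\mathsf K}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\title{Random Access with Interference Cancellation:\\ Capacity and Limits of Receiver Diversity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Modern random access protocols spread each message over several slots and resolve collisions by successive interference cancellation. Their best possible throughput is known on the collision channel, but has remained open under fading, capture or receiver diversity. We determine it for every receiver that operates slot by slot on packets with independent and identically distributed channels. If cancellation is ideal and $\Sa(t)$ is the throughput of plain slotted ALOHA at load $t$ with the same receiver, the capacity is $\int_0^\infty \Sa(t)\,t^{-1}dt$. The converse holds at every frame length and allows scheduling and feedback, while uncoordinated packet repetition suffices for achievability. We also find the capacity of uncoordinated access under an energy constraint and with imperfect cancellation. In particular, the known bounds for coded slotted ALOHA are tight at every rate. For $\K$ cooperating relays with erasure probability $\eps$, the capacity is $\log_{1/\eps}(\K\ln\K)+O(1)$, so that plain ALOHA with independent relays is asymptotically optimal. When packets belong to several classes, we derive the exact region of randomly interleaved protocols, and show that a structured uncoordinated protocol can exceed it.
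\end{abstract}

\section{Introduction}\label{sec:intro}

\IEEEPARstart{M}{achine}-type networks serve many devices that transmit rarely and unpredictably, and ALOHA \cite{Abramson} is a natural way to connect them without negotiating resources. Its low efficiency has motivated a large body of work on how much more can be obtained while keeping the transmitters uncoordinated.

One approach relies on \emph{time diversity}. Users send several copies of a packet, and the receiver applies successive interference cancellation (SIC) to remove all of them as soon as one is decoded \cite{Casini,Liva}. On the collision channel this attains one packet per slot \cite{NP}. Coded slotted ALOHA (CSA) replaces repetition by erasure codes of rate $R$, and its load must satisfy $\G\le 1-e^{-\G/R}$ \cite{PLC}. A similar bound holds under multi-packet reception \cite{SPL}, and spatially coupled schemes were shown numerically to come close to these limits \cite{LPLC,SPL}. With fading and capture, optimised repetition supports well over one packet per slot \cite{Clazzer}.

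A second approach relies on \emph{spatial diversity}. Munari, Clazzer, Liva and Heindlmaier \cite{MCLH} computed the throughput of slotted ALOHA with $\K$ non-cooperative relays under on-off fading, and observed that additional relays bring diminishing returns. Relays that cooperate by cancelling each other's decoded packets were studied in \cite{Jakovetic,Yu}. The framework of Poisson receivers \cite{Yu,Chang} evaluates a given ensemble of protocols on any of these channels by density evolution.

Much less is known about the \emph{best} protocol. The closest work to ours is that of Lee et al.\ \cite{Lee}. They prove threshold saturation for coupled repetition with one class of users, by means of a potential function that involves the integral of the success probability, and treat several classes numerically. They also give outer bounds for deterministic receivers of all-or-nothing type, by crediting each slot with the largest number of packets it could yield. This argument is too generous for random channels: in the most favourable cancellation order a slot can yield $\K$ packets with $\K$ relays, and arbitrarily many with capture. Density evolution, in turn, says nothing about access patterns with short cycles or about protocols with feedback. It has therefore been unclear whether the limits observed so far, including the diminishing returns in \cite{MCLH}, are due to the channel or to the protocols that were tried.

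We answer this question for a general receiver model. Our contributions are the following:
\begin{itemize}
\item we prove that no protocol extracts more from a slot, on average, than cancellation in a uniformly random order. With ideal cancellation this yields the capacity
\[
\Ca^*=\int_0^\infty\frac{\Sa(t)}{t}\,dt=\sum_{u\ge1}\frac{\Sa_u}{u},
\]
where $\Sa_u$ is the mean number of packets decoded from a collision of size $u$. Scheduling and feedback cannot exceed $\Ca^*$, and uncoordinated repetition approaches it;
\item we determine the capacity of uncoordinated access for every energy budget, also when cancellation is imperfect or absent. The bounds of \cite{PLC,SPL} are tight at every rate;
\item we evaluate the capacity for multiple relays, for Rayleigh fading with capture and for randomly timed packets. The logarithmic growth in $\K$ offered by the simple architecture of \cite{MCLH} is optimal, including its leading constant;
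\item for several classes of packets, we characterise the region of all randomly interleaved protocols by line integrals. In contrast with the single-class case, short cycles can then strictly increase the throughput.
\end{itemize}

The random-order count behind our bound is the one found in the area theorem \cite{AKtB} and in the Maxwell decoder \cite{MMU}. The new step is to show that it limits every protocol. The achievability proofs adapt diagonal layering \cite{Foschini}, spatial coupling \cite{LPLC,KRU,Lee} and rate allocation for successive decoding \cite{RU}.

Sec.~\ref{sec:model} introduces the model, and Sec.~\ref{sec:limits} proves the capacity theorem. Sec.~\ref{sec:receivers} applies it to specific receivers, Sec.~\ref{sec:classes} considers several classes, and Sec.~\ref{sec:conclusions} concludes the paper.

\section{System Model and Preliminaries}\label{sec:model}

Transmissions take place over a frame of $m$ slots. By \emph{receiver} we mean the whole receiving infrastructure, which may comprise several relays. Each slot has a random \emph{state}, and each transmitted packet has a random \emph{mark}, which describes for instance its fading coefficients, a randomly drawn power level or a timing offset. States and marks are drawn independently at the time of transmission, and states are identically distributed. The law of a mark depends only on the \emph{class} $a\in\{1,\dots,J\}$ of the packet, which we regard as part of the mark. Except in Lemma~\ref{lem:order} and Sec.~\ref{sec:classes}, we take $J=1$.

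The state and the marks of a slot determine, measurably, a map $\A\mapsto\cl(\A)$ on the subsets of its packets. The \emph{closure} $\cl(\A)$ is the set of packets available after the receiver has been given those in $\A$ and has decoded all it can in that slot. We assume that:
\begin{itemize}
\item[(A1)] $\A\subseteq\cl(\A)=\cl(\cl(\A))$, and $\A\subseteq\A'$ implies $\cl(\A)\subseteq\cl(\A')$;
\item[(A2)] relabelling the packets, together with their marks, relabels $\cl$ in the same way;
\item[(A3)] withdrawing a packet never harms another one. That is, if $j\in\cl(\A)$ and $i\neq j$, then $j$ is in the closure of $\A\setminus\{i\}$ in the slot without $i$.
\end{itemize}
Known packets may leave residual interference. Cancellation is \emph{ideal} if they do not, i.e.\ if $\cl(\A)\setminus\A$ is the set decoded without help from the slot holding only the packets outside $\A$.

Each user has a message of $k$ segments, each the size of a packet payload, and its packets carry linear combinations of these segments. Repetition is the case $k=1$. As usual, a decoded packet identifies the positions and coefficients of the other packets of its user, and we neglect this overhead. A message is delivered when it is determined by the known packets of its user.

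To cover all protocols at once, we let a \emph{controller} act for both the transmitters and the decoder. It keeps for every slot $s$ a set $\A_s$ of known packets, initially empty, and takes steps of three kinds in any order:
\begin{itemize}
\item \emph{fill} the next slot with a finite set of packets of its choice;
\item \emph{decode} a packet in $\cl(\A_s)\setminus\A_s$, adding it to $\A_s$;
\item \emph{cancel} a packet that is determined by the known packets of its user, adding it to the known set of its slot.
\end{itemize}
Its decisions may be randomised, and may depend on the messages and on who sent what in which slot. For each filled slot, the controller also observes the state, the unordered collection of marks, and the identities and marks of the packets in $\cl(\A_s)$. Only the association between the remaining marks and the remaining packets is hidden. The model thus includes scheduling, acknowledgements and feedback of collision sizes. It excludes joint decoding of signals from different slots, fading that persists over the packets of a user, and channel knowledge at the transmitters.

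The throughput $\T$ is the mean number of segments in delivered messages per slot. Let $N$ be the number of decoding steps. Since a delivered message needs at least $k$ of them,
\begin{equation}\label{eq:TN}
\T\le\E[N]/m .
\end{equation}

A protocol is \emph{uncoordinated} if the number of users is Poisson with mean $\G m/k$, and each user independently draws a set of slots, with one combination for each, from a common and arbitrary distribution. We call $\G$ the \emph{load} and $1-\T/\G$ the \emph{loss rate}. The \emph{occupancy} is the mean number of packets sent per slot, and measures the energy spent. The ratio of load to occupancy is the rate $R$. The capacity $\Ca(\rho)$ is the supremum of the loads that uncoordinated protocols of occupancy at most $\rho$ support with arbitrarily small loss rate.

All results are expressed through the behaviour of one slot. Let $\pi_{i,j}$ be the probability that a tagged packet is in the closure of $j$ known packets, when $i$ further packets are present. Let $p(t,t')$ be its average over independent Poisson $i$ and $j$ with means $t$ and $t'$, and define
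\begin{equation}
c_u:=\sum_{i+j=u-1}\pi_{i,j},\qquad \Phi(\rho):=\int_0^\rho p(t,\rho-t)\,dt .
\end{equation}
From $\int_0^\rho t^i(\rho-t)^j dt=\rho^{i+j+1}i!\,j!/(i+j+1)!$ we obtain
\begin{equation}\label{eq:poisson}
\Phi(\rho)=\sum_{u\ge0}\frac{\rho^ue^{-\rho}}{u!}\,c_u .
\end{equation}
We write $\overline\Phi(\rho)$ for the supremum of $\sum_i\alpha_i\Phi(\rho_i)$ over finite convex combinations with $\sum_i\alpha_i\rho_i\le\rho$.

Let $\Sa_u$ be the mean size of $\cl(\emptyset)$ in a slot with $u$ packets, and $\Sa(t)$ its average for Poisson $u$ of mean $t$. The latter is the throughput of plain slotted ALOHA, including any cancellation within the slot. Under ideal cancellation,
\begin{equation}\label{eq:ideal}
c_u=\sum_{v=1}^u\frac{\Sa_v}{v},\qquad p(t,t')=p(t):=\frac{\Sa(t)}{t}.
\end{equation}
In this case $p$ is continuous and non-increasing, so that $\Phi$ is concave and non-decreasing, and $\overline\Phi=\Phi$.

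We will use the following standard fact on random linear coding.

\begin{lemma}\label{lem:rlc}
Let a user send independent, uniformly random binary combinations of its $k$ segments. Suppose that the number of decoded combinations is a sum of independent $\{0,1,2\}$-valued variables with total mean at least $(1+\eta)k$, for a fixed $\eta>0$, and that decoding is independent of the coefficients. Then the message is lost with probability $e^{-\Omega(k)}$.
\end{lemma}
\begin{IEEEproof}
By the Chernoff bound, at least $(1+\eta/2)k$ combinations are decoded, except with probability $e^{-\Omega(k)}$. By a union bound over hyperplanes, $n$ uniform vectors fail to span $\mathbb F_2^k$ with probability at most $2^{k-n}$.
\end{IEEEproof}

\section{Performance Limits}\label{sec:limits}

Our main result reduces the optimisation over all protocols to a computation on a single slot.

\begin{thm}\label{thm:main}
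For any receiver satisfying (A1)--(A3), the capacity of uncoordinated access is $\Ca(\rho)=\overline\Phi(\rho)$. If cancellation is ideal, then
\begin{equation}\label{eq:capRho}
\Ca(\rho)=\int_0^\rho\frac{\Sa(t)}{t}\,dt ,
\end{equation}
and no protocol, coordinated or not, has throughput above
\begin{equation}\label{eq:capStar}
\Ca^*:=\int_0^\infty\frac{\Sa(t)}{t}\,dt=\sum_{u\ge1}\frac{\Sa_u}{u}.
\end{equation}
In this case, uncoordinated repetition supports every load below $\Ca^*$ with arbitrarily small loss rate.
\end{thm}

The two expressions in \eqref{eq:capStar} agree by \eqref{eq:poisson} and \eqref{eq:ideal}. We first prove the upper bounds, and then give the two constructions that match them.

\subsection{An upper bound for all protocols}

The order in which packets are cancelled from a slot depends on what that slot has already yielded, possibly in a very complicated way. The next lemma removes this dependence. Given an ordering of the marks of a slot, call an entry \emph{free} if it belongs to the closure of the entries that precede it. Let $N_{s,a}$ be the number of class-$a$ packets decoded in slot $s$.

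\begin{lemma}\label{lem:order}
The run of any controller can be generated in such a way that:
\begin{itemize}
\item[(i)] when a slot is filled, its state and one list of independent marks per class are drawn. Each list is as long as the number of packets of its class, and the draw is otherwise independent of everything generated earlier;
\item[(ii)] the lists of each slot $s$ can be merged, preserving the order within each, so that $N_{s,a}$ is at most the number of free entries of class $a$, for every $a$.
\end{itemize}
The merging may depend on the whole run.
\end{lemma}
\begin{IEEEproof}
Describe a slot by a set of \emph{signals} with independent marks, as many of each class as there are packets, and by an independent, uniformly random, class-preserving matching between signals and packets. By (A2) this description is equivalent to the original one, and $\cl$ acts on sets of signals without reference to the matching. Let $\B_s$ be the set of signals matched to $\cl(\A_s)$. We show the controller the state, the marks of all signals, and the matching on $\B_s$. This includes all the information it is entitled to.

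By (A1), $\B_s$ changes only when a packet outside $\cl(\A_s)$ is cancelled. Call such a step an \emph{injection}. If $x$ is the signal matched to that packet, $\B_s$ becomes $\cl(\B_s\cup\{x\})$. When the run ends, we continue to inject packets, in a fixed order, until every $\B_s$ contains all the signals of its slot. An injected packet is never decoded. Hence $N_{s,a}$ is at most the number of class-$a$ signals of slot $s$ that are not injected.

Given the history seen by the controller, the unrevealed parts of the matchings are independent and uniform. This holds when a slot is filled, because $\cl(\emptyset)$ depends only on the state and the signals. It is preserved by an injection, which reveals the partner of a packet selected from the history, and then the partners of signals determined by what has been revealed. Therefore, \emph{whichever packet is injected, its signal is uniform among the signals of its class outside $\B_s$}.

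We can thus generate the run as follows. When a slot is filled, arrange the signals of each class in a uniformly random list, hidden from the controller. At an injection, let $x$ be the first signal outside $\B_s$ in the list of the relevant class. Match all other signals that enter $\B_s$ to uniformly chosen unmatched packets of their class. The history does not change if the signals outside the current $\B_s$ are permuted within their list. So $x$ is again conditionally uniform, and the run has the correct law. The marks, read in list order, satisfy (i).

For (ii), start from an empty sequence. At each injection, append the signals that precede $x$ in its list and have not been appended yet, and then append $x$. The former already lie in $\B_s$. By (A1) and induction, $\B_s$ is therefore always the closure of the current sequence. At the end, append the remaining signals in list order. In the resulting ordering, the entries that are not free are exactly the injected ones.
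\end{IEEEproof}

With one class there is nothing to merge, and the bound no longer depends on the decoding process.

\begin{prop}\label{prop:converse}
Let $U_s$ be the number of packets in slot $s$. Every protocol satisfies
\begin{equation}\label{eq:converse}
\T\le\frac1m\sum_{s=1}^m\E[c_{U_s}] .
\end{equation}
An uncoordinated protocol of occupancy at most $\rho$ has $\T\le\overline\Phi(\rho)$. Under ideal cancellation, every protocol has $\T\le\Ca^*$. If moreover $\Ca^*<\infty$, then for any $\eta>0$ the probability of $N\ge m(\Ca^*+\eta)$ vanishes as $m\to\infty$, uniformly over protocols.
\end{prop}
\begin{IEEEproof}
Given $U_s=u$, entry $j+1$ of the list in Lemma~\ref{lem:order} is free with probability $\pi_{u-1-j,j}$. The mean number of free entries is then $c_u$, and \eqref{eq:converse} follows from \eqref{eq:TN}. In an uncoordinated protocol each $U_s$ is Poisson, say with mean $\rho_s$, whatever the correlation among slots. By \eqref{eq:poisson}, $\T\le m^{-1}\sum_s\Phi(\rho_s)\le\overline\Phi(\rho)$.

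Under ideal cancellation, the $v$-th entry from the end of the list is free if and only if it can be decoded from the slot holding only the last $v$ entries. Generate the reversed list as the first $U_s$ terms of an infinite i.i.d.\ sequence, and let $Z_s$ count the terms of that sequence with this property. The $Z_s$ are i.i.d.\ with mean $\sum_v\Sa_v/v=\Ca^*$, their law does not depend on the protocol, and $N\le\sum_sZ_s$. The last two claims follow by taking expectations and by the law of large numbers.
\end{IEEEproof}

\subsection{Achievability via random linear coding}

To reach the bound, we stagger the users so that each of them encounters every level of residual load between $0$ and $\rho$.

\begin{prop}\label{prop:rlc}
Fix $\G,\rho>0$ and an integer $w\ge1$. There is a sequence of uncoordinated protocols, with occupancy at most $\rho$ and load tending to $\G$, whose loss rate vanishes for every receiver with $\Phi(\rho)>\G+\rho/w$.
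\end{prop}
\begin{IEEEproof}
Let $k\to\infty$. The frame has $k+w-1$ blocks of $b=\lceil k^2/\G\rceil$ slots, and the mean number of users is $k^2$. Each user picks a group $g\in\{1,\dots,k\}$ uniformly. In each slot of blocks $g,\dots,g+w-1$ it sends, independently with probability $\rho/(wk)$, a fresh random binary combination. The load and the occupancy are as stated.

With probability tending to one, all groups have $k\pm k^{2/3}$ users, and we condition on such sizes. Slots are then independent. Consider a user of group $g$, and suppose that the packets of all earlier groups are known. Block $g+j-1$ holds at most $j$ unknown groups and $w-j$ known ones. By Poisson approximation, and by (A3) at the ends of the frame, a packet that the user sends there is decoded with probability at least $p(j\rho/w,\rho-j\rho/w)-o(1)$. The function $t\mapsto p(t,\rho-t)$ is non-increasing by (A1), and takes values in $[0,1]$. The mean number of decoded packets of the user is thus at least
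\[
\frac{b\rho}{wk}\sum_{j=1}^w\Big[p\Big(\frac{j\rho}{w},\rho-\frac{j\rho}{w}\Big)-o(1)\Big]
\ge\frac{k}{\G}\Big[\Phi(\rho)-\frac\rho w-o(1)\Big].
\]
By Lemma~\ref{lem:rlc} and a union bound over $O(k^2)$ users, with probability tending to one every user is recovered given the earlier groups. Processing the groups in order then delivers all messages.
\end{IEEEproof}

Letting $w$ grow gives $\Ca(\rho)\ge\Phi(\rho)$. Frames with the same $k$ and different occupancies can be concatenated, with users choosing among them at random, and this gives $\Ca(\rho)\ge\overline\Phi(\rho)$. Together with Prop.~\ref{prop:converse}, this proves the first claim of Theorem~\ref{thm:main}, and \eqref{eq:capRho} follows from \eqref{eq:ideal}.

The protocol does not depend on the receiver, so the same transmitters serve any deployment with sufficient $\Phi(\rho)$. The result also applies without cancellation, when $\cl(\A)=\A\cup\cl(\emptyset)$ and $\Phi=\Sa$. The peak uplink throughput of \cite{MCLH} is therefore the capacity of uncoordinated access with those relays, and can be reached with vanishing loss. This parallels the result of Massey and Mathys \cite{MM} for the collision channel.

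\subsection{Achievability via packet repetition}

Under ideal cancellation, messages need not be segmented. The next statement, which completes the proof of Theorem~\ref{thm:main}, is a form of threshold saturation, cf.\ \cite{Lee}. We give a direct proof by summation by parts, in the spirit of \cite{KRU}.

\begin{prop}\label{prop:rep}
Assume ideal cancellation, and let $0<\G<\Ca^*$ and $\eta>0$. There are uncoordinated protocols with $k=1$, load arbitrarily close to $\G$ and loss rate below $\eta$.
\end{prop}
\begin{IEEEproof}
Choose $d$ with $\Phi(\G d\eta)>\G$, and then $w$ with
\begin{equation}\label{eq:dw}
\Phi(\G d\eta)>\G+\G d/w .
\end{equation}
Take $L+w-1$ blocks of $b$ slots and $L$ groups of mean size $\G b$. The load tends to $\G$ as $L$ grows. A user of group $g$ sends a copy of its packet in each slot of blocks $g,\dots,g+w-1$, independently with probability $d/(wb)$.

As $b\to\infty$, the neighbourhood of a user, to any fixed depth, converges to a Poisson tree. A user has a Poisson number of copies with mean $d/w$ in each of its blocks, and a slot has a Poisson number of other users with mean $\G d/w$ from each of its groups. Decoding from the leaves towards the root, the probabilities $x_g$ that users remain unresolved follow the recursion
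\begin{equation}\label{eq:de}
t_s=\frac{\G d}{w}\sum_{i=0}^{w-1}x_{s-i},\qquad
x_g\leftarrow\exp\Big(-\frac dw\sum_{i=0}^{w-1}p(t_{g+i})\Big).
\end{equation}
It starts from $x_g=1$ for $1\le g\le L$, with all other $x_g$ held at zero.

The recursion is monotone, so we obtain an upper bound by running it for all $g\ge1$. The iterates are then non-decreasing in $g$, and decrease to a fixed point $(x_g)$. Let $x_\infty=\lim_g x_g$. At the fixed point, exchanging two sums of non-negative terms gives
\[
\sum_{s\ge1}p(t_s)(t_s-t_{s-1})
=\G\sum_{g\ge1}(x_g-x_{g-1})\ln\frac1{x_g}
\le\G\int_0^1\ln\frac1x\,dx=\G .
\]
The $t_s$ increase from $t_0=0$ to $\G dx_\infty$ in steps of at most $\G d/w$. Since $p$ is non-increasing with values in $[0,1]$, the left-hand side is at least $\Phi(\G dx_\infty)-\G d/w$. By \eqref{eq:dw}, $x_\infty<\eta$. A finite number of iterations thus brings $x_1,\dots,x_L$ below $\eta$, and the claim follows for $b$ large enough.
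\end{IEEEproof}

\section{Capacity of Some Practical Receivers}\label{sec:receivers}

We now evaluate Theorem~\ref{thm:main} for common channel models, all with ideal cancellation.

\subsection{Multiple relays with on-off fading}

As in \cite{MCLH}, each of $\K$ relays hears each packet independently with probability $1-\eps$, where $0<\eps<1$. We grant the relays full cooperation in SIC: a packet is decoded when some relay hears it and no other unknown packet, and it is then cancelled at all relays. Denote the capacity by $\Ca^*_\K$. The following result is proven in App.~\ref{app:relays}.

\begin{prop}\label{prop:relays}
We have
\begin{equation}
\Ca^*_1=1,\qquad \Ca^*_2=2-\Big(\frac{1-\eps}{1+\eps}\Big)^2,
\end{equation}
and, for fixed $\eps$ and $\K\to\infty$,
\begin{equation}\label{eq:logK}
\Ca^*_\K=\log_{1/\eps}(\K\ln\K)+O(1).
\end{equation}
\end{prop}

With few relays, cancellation is very valuable. For $\K=2$ and $\eps=0.3$ the capacity is about $1.71$ packets per slot, against a peak of about $0.55$ for the scheme of \cite{MCLH}.

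With many relays, the relative gain disappears. Run plain slotted ALOHA, without cooperation or cancellation, at load $(1-2\delta)\log_{1/\eps}\K$ for a small $\delta>0$. With probability tending to one a packet has at most $(1-\delta)\log_{1/\eps}\K$ interferers, and it is then missed by all relays with probability at most $\exp(-(1-\eps)\K^\delta)$. By \eqref{eq:logK}, the peak uplink throughput of \cite{MCLH} is thus $(1-o(1))\,\Ca^*_\K$. No combination of coding, scheduling, feedback and cooperative SIC within our model removes the diminishing returns.

\subsection{Multi-packet reception, capture and random timing}

\begin{coroll}\label{cor:examples}
\begin{itemize}
\item[(i)] Suppose that all packets are decoded when at most $D$ are unknown, and none otherwise. Then $\Ca(\rho)=\E[\min\{U,D\}]$, with $U$ Poisson of mean $\rho$.
\item[(ii)] Consider Rayleigh fading with mean signal-to-noise ratio $\gamma$, where a packet is captured when its signal-to-interference-and-noise ratio is at least $\beta\ge1$. With $z=1+\beta$,
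\begin{equation}\label{eq:rayleigh}
\Ca^*=\sum_{n\ge1}\frac{(n-1)!\;e^{-(z^n-1)/\gamma}}{z^{n(n-1)/2}\,(1-z^{-n})^n}.
\end{equation}
\item[(iii)] Let a slot be a window of length $L+1$, with $L\ge2$, in which packets of unit length start at independent uniform times in $[0,L]$. If any overlap is destructive, then $\Ca^*=L/2-1+2\ln2$ packets per window.
\end{itemize}
\end{coroll}
\begin{IEEEproof}
In (i), $c_u=\min\{u,D\}$. For (ii), it is shown in \cite[Sec.~III]{Clazzer} that
\[
\frac{\Sa_u}{u}=\sum_{n=1}^u\frac{(u-1)!}{(u-n)!}\,\frac{e^{-(z^n-1)/\gamma}}{z^{n(u-n)+n(n-1)/2}} .
\]
We sum over $u$, using $\sum_{u\ge n}\frac{(u-1)!}{(u-n)!}y^{u-n}=(n-1)!\,(1-y)^{-n}$ with $y=z^{-n}$. For (iii), let $\ell(x)$ be the length of $[x-1,x+1]\cap[0,L]$. Then $p(t)=L^{-1}\int_0^Le^{-t\ell(x)/L}dx$, and $\Ca^*=\int_0^Ldx/\ell(x)$.
\end{IEEEproof}

With $\rho=\G/R$, the condition $\G\le\Ca(\rho)$ in (i) is the bound of \cite{PLC} for $D=1$, and that of \cite{SPL} for general $D$. By Prop.~\ref{prop:rlc}, both are tight at every rate when the number of segments is allowed to grow.

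For $\gamma=20$~dB and $\beta=3$~dB, \eqref{eq:rayleigh} gives $\Ca^*\simeq1.93$. The design of \cite{Clazzer} supports a load of $1.863$ at loss rate $10^{-2}$, so no protocol can improve its throughput by more than $5\%$.

In (iii), the capacity per unit time tends to $1/2$ as $L$ grows. When packet timings are independent, the classical factor of two between pure and slotted ALOHA thus persists under optimal coding and cancellation.

\section{Impact of Multiple Packet Classes}\label{sec:classes}

Users may differ in a way known to the protocol, for example in received power. The merging in Lemma~\ref{lem:order} then matters, since a protocol can have one class cancelled ahead of another. In this section each user belongs to one of $J$ classes, its access rule may depend on its class, and cancellation is ideal.

For $\bm x\in\mathbb R_+^J$, let $p_a(\bm x)$ be the probability that a tagged class-$a$ packet is decoded among independent Poisson numbers of other packets, with means $x_1,\dots,x_J$. This function is non-increasing and, by coupling Poisson variables, $1$-Lipschitz in the $\ell_1$ norm. A \emph{path} $\Gamma$ is a piecewise linear curve that starts at $\bm 0$ and is non-decreasing in every coordinate. Define $\bm v(\Gamma)$ by
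\begin{equation}
v_a(\Gamma):=\int_\Gamma p_a(\bm x)\,dx_a ,
\end{equation}
and let $\mathcal C(\bm\rho)$ be the closed convex hull of the vectors between $\bm 0$ and $\bm v(\Gamma)$, over all paths that end at $\bm\rho$.

\subsection{Randomly interleaved protocols}

A protocol without feedback is \emph{interleaved} if its frame consists of blocks of $b$ slots, and each packet is placed in an independent, uniformly chosen slot of its block. The codes and the assignment of packets to blocks are arbitrary, and may be coordinated. This is the kind of placement for which density evolution is derived, with or without spatial coupling \cite{Yu,Chang,Lee}. A sequence of such protocols with $b\to\infty$ \emph{respects} $\bm\rho$ if, for each $a$, the mean number of class-$a$ packets in excess of $\rho_ab$ in a block, averaged over the blocks, is $o(b)$.

We begin with a construction, stated in a form that we will use twice. Divide the frame into \emph{units} of one or two slots. A \emph{transmission} in a unit has one of finitely many types, and carries one or two fresh combinations. Let $r_a(\bm x)$ be the mean number of combinations decoded from a tagged type-$a$ transmission by SIC within the unit, when the numbers of other transmissions are independent Poisson variables with means $\bm x$.

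\begin{lemma}\label{lem:layers}
For any path $\Gamma$, users acting independently can support, simultaneously for all types $a$, loads per unit arbitrarily close to $\int_\Gamma r_a\,dx_a$, with vanishing loss rate.
\end{lemma}
\begin{IEEEproof}
The $r_a$ are continuous and non-increasing. We can thus approximate the integrals by Riemann sums along a staircase $\bm 0=\bm x_0\le\dots\le\bm x_L$ with the same endpoint as $\Gamma$. Step $\ell$ raises one coordinate $a_\ell$ by $\Delta_\ell$, and contributes $\bar r_\ell\Delta_\ell$, where $\bar r_\ell=r_{a_\ell}(\bm x_\ell)$.

Take $k^2$ units and a small $\eta>0$. Layer $\ell$ has a Poisson number of users with mean $(1-\eta)\bar r_\ell\Delta_\ell k$, and is left empty if $\bar r_\ell=0$. In each unit, each of its users makes an independent number of type-$a_\ell$ transmissions with mean $1/((1-\eta)\bar r_\ell k)$. This number may be taken either Bernoulli or Poisson. The layer has load $(1-\eta)\bar r_\ell\Delta_\ell$ and, unless left empty, makes on average $\Delta_\ell$ transmissions per unit.

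Condition on the layer sizes being within $k^{2/3}$ of their means, which has probability tending to one as $k\to\infty$. Units are then independent. If all layers above $\ell$ are known, the units in which a user of layer $\ell$ transmits exactly once give it on average at least $k/(1-\eta)-o(k)$ decoded combinations. By Lemma~\ref{lem:rlc} and a union bound, decoding from the last layer to the first delivers all messages with probability tending to one.
\end{IEEEproof}

\begin{thm}\label{thm:classes}
The limit points of the per-class throughput vectors of sequences of interleaved protocols that respect $\bm\rho$ form exactly the set $\mathcal C(\bm\rho)$. Each is attained by users acting independently, with vanishing loss.
\end{thm}
\begin{IEEEproof}
The converse is proven in App.~\ref{app:classes}. For achievability, apply Lemma~\ref{lem:layers} with slots as units, classes as types and Poisson numbers of transmissions. The protocol is interleaved, with one block of $b=k^2$ slots. The number of class-$a$ packets has mean at most $\rho_ab$ and standard deviation $O(k^{3/2})=o(b)$, so $\bm\rho$ is respected. Smaller vectors are obtained by removing users, convex combinations by using different paths in different blocks, and limits by a diagonal argument.
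\end{IEEEproof}

For $J=1$, the construction shows that spatial coupling is not needed to attain \eqref{eq:capRho}, provided that the codes are tuned to the receiver.

As an example, consider the \emph{near-far} receiver described in \cite{Lee}. There are two classes. All packets in a slot are decoded if at most one of each class is unknown, and none otherwise. For unbounded occupancy, the outer bound of \cite{Lee} is the unit square.

\begin{coroll}\label{cor:nearfar}
For the near-far receiver, the closure of $\bigcup_{\bm\rho}\mathcal C(\bm\rho)$ is
\begin{equation}\label{eq:nearfar}
\big\{(\G_1,\G_2)\in[0,1]^2:\ \sqrt{1-\G_1}+\sqrt{1-\G_2}\ge1\big\}.
\end{equation}
In particular, the sum capacity of interleaved protocols is $3/2$.
\end{coroll}
\begin{IEEEproof}
Extending a path to infinity can only increase $\bm v$. Parametrise it by $t=x_1+x_2$. Since $p_1=(1+x_2)e^{-t}$, integration by parts gives
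\[
v_1=\int_0^\infty(1+x_2)\,e^{-t}\,(dt-dx_2)=1-\frac12\int_0^\infty x_2^2\,e^{-t}dt,
\]
and symmetrically for $v_2$. By Minkowski's inequality,
\[
\sqrt{1-v_1}+\sqrt{1-v_2}\ge\Big(\frac12\int_0^\infty t^2e^{-t}dt\Big)^{1/2}=1 .
\]
The ray $x_1=\alpha t$ gives $\bm v=(1-(1-\alpha)^2,\,1-\alpha^2)$. As $\alpha$ ranges over $[0,1]$, these points trace the outer boundary of the convex set \eqref{eq:nearfar}. The sum is largest at $\alpha=1/2$.
\end{IEEEproof}

\subsection{Structured access patterns}

With one class, Theorem~\ref{thm:main} shows that no correlation among the slots chosen by a user improves on random placement. This fails for two classes, even without coordination.

\begin{prop}\label{prop:cycles}
For the near-far receiver, uncoordinated protocols support with vanishing loss every sum load below
\[
\frac12+\frac{19}{18}\,e^{-1/19}>1.501 .
\]
\end{prop}
\begin{IEEEproof}
Use pairs of slots as units, with four types of transmission:
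\begin{itemize}
\item $\mathsf A$: a class-1 packet in the first slot;
\item $\mathsf B$: a class-1 packet in the second slot;
\item $\mathsf F$: a class-2 packet in each slot, carrying different combinations;
\item $\mathsf Y$: a class-1 packet in each slot, carrying the same combination.
\end{itemize}
Let the path first raise the $\mathsf Y$ coordinate to $\lambda$, and then raise the other three at equal speed without bound. Imagine transmissions arriving in a unit as a Poisson process along the path. Each \emph{scores} the number of its combinations that can be decoded at the time of its arrival. By the Mecke formula \cite{LP}, the mean total score is $\sum_a\int_\Gamma r_a\,dx_a$. The arrivals are a Poisson number of $\mathsf Y$'s with mean $\lambda$, followed by an i.i.d.\ uniform sequence over $\{\mathsf A,\mathsf B,\mathsf F\}$.

With no $\mathsf Y$, the first packet in each slot scores, the second does so with probability $1/2$, and later ones do not. The mean total is $3$. With two or more $\mathsf Y$'s, only the first transmission scores, and the total is $1$.

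Suppose that there is exactly one $\mathsf Y$, which scores $1$. It can be decoded, and removed from both slots, as long as some slot holds no other class-1 packet and at most one class-2 packet. Let $V(\cdot)$ be the mean further score after the listed subsequent arrivals. No arrival can score after $\mathsf{FF}$, $\mathsf{AB}$, $\mathsf{AF}$ or $\mathsf{BF}$, in either order. The other cases are as follows.
\begin{itemize}
\item After $\mathsf F$, an $\mathsf A$ or a $\mathsf B$ scores $1$ and an $\mathsf F$ scores $0$. Hence $V(\mathsf F)=2/3$.
\item After $\mathsf{AA}$, one point is scored if $\mathsf F$ comes before $\mathsf B$, and none otherwise. Hence $V(\mathsf{AA})=1/2$.
\item After $\mathsf A$, an $\mathsf F$ scores $2$ and the other types score $0$. Hence $V(\mathsf A)=2/3+V(\mathsf{AA})/3=5/6$, and $V(\mathsf B)$ is the same.
\end{itemize}
The first arrival after $\mathsf Y$ is always fully decoded, so the mean total is
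\[
1+\frac13\Big(2+\frac23\Big)+\frac23\Big(1+\frac56\Big)=\frac{28}{9}.
\]
Averaging over the number of $\mathsf Y$'s gives $1+e^{-\lambda}(2+19\lambda/9)$ per pair of slots. We set $\lambda=1/19$, truncate the path sufficiently far out, and apply Lemma~\ref{lem:layers} with Bernoulli numbers of transmissions.
\end{IEEEproof}

The gain is small, but it shows that the interleaving assumption cannot be dropped from Theorem~\ref{thm:classes}. The class-2 users correlate the two slots, so that the cancellation of a $\mathsf Y$ packet from one slot depends on the classes present in that slot. Lemma~\ref{lem:order} rules out any gain of this kind within a single class.

\section{Conclusions}\label{sec:conclusions}

We determined the capacity of random access with SIC for slot-by-slot receivers with independent and identically distributed packet channels. Under ideal cancellation it is the area under the success probability curve of plain slotted ALOHA. Scheduling and feedback do not increase it, and an energy constraint on uncoordinated users truncates the integral. For multiple relays under on-off fading, cooperative cancellation brings large gains in small deployments, but leaves the logarithmic growth in the number of relays unchanged. With several classes, we found the exact region of interleaved protocols and showed that structured access can exceed it. The capacity of unrestricted uncoordinated access in that setting remains open, as does the case of fading that persists across the packets of a user.

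\appendices

\section{Proof of Proposition~\ref{prop:relays}}\label{app:relays}

Let $q=1-\eps$. For one relay, $p(t)=qe^{-qt}$, which integrates to $1$.

For two relays, the numbers of interferers heard by both, by the first only and by the second only are independent Poisson variables with means $q^2t$, $q\eps t$ and $q\eps t$. A tagged packet heard by both relays is decoded if and only if it is alone at one of them. A tagged packet heard by one relay is decoded if and only if it is alone there, or it has a single interferer there which is alone at the other relay. Therefore
\[
p(t)=q^2\big(2e^{-qt}-e^{-q(1+\eps)t}\big)+2q\eps\big(e^{-qt}+q^2t\,e^{-q(1+\eps)t}\big),
\]
see also \cite{Yu}. Its integral is
\[
2-\frac{q}{1+\eps}+\frac{2q\eps}{(1+\eps)^2}=2-\frac{q^2}{(1+\eps)^2}.
\]

For general $\K$, let $\mu_u=\K uq\eps^{u-1}$ be the mean number of relays that hear exactly one of $u$ packets. Nothing is decoded unless such a relay exists, so $\Sa_u/u\le\mu_u$. We also have
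\begin{equation}\label{eq:mu}
\mu_{u+j}\le(j+1)\,\eps^j\mu_u\quad(j\ge0),\qquad
\frac1{\mu_{u-j}}\le\frac{(j+1)\,\eps^j}{\mu_u}\quad(0\le j<u).
\end{equation}

For a lower bound, assume $\K\ge2u^2$. Take disjoint sets of relays of sizes
\[
\K_j=\Big\lfloor\frac{\K}{2(j+1)^2}\Big\rfloor\ge\frac{\K}{4(j+1)^2},\qquad j=0,\dots,u-1 .
\]
Decode one packet at a time, using only set $j$ at step $j$. The $u-j$ packets left at that step are determined by the earlier sets, and are thus independent of the fading towards set $j$. The step fails with conditional probability at most
\[
\exp\Big(-\frac{\K_j}{\K}\,\mu_{u-j}\Big)\le\frac{4(j+1)^2}{\mu_{u-j}}\le\frac{4(j+1)^3\eps^j}{\mu_u}.
\]
Summing over $j$ gives $1-\Sa_u/u\le\kappa/\mu_u$, where $\kappa$ depends only on $\eps$.

Let $u_0=\lfloor\log_{1/\eps}(\K\ln\K)\rfloor$. For large $\K$ we have $\K\ge2u_0^2$ and $\mu_{u_0}=\Theta(1)$. By \eqref{eq:capStar} and \eqref{eq:mu},
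\[
|\Ca^*_\K-u_0|\le\sum_{u\le u_0}\frac{\kappa}{\mu_u}+\sum_{u>u_0}\mu_u
\le\Big(\frac{\kappa}{\mu_{u_0}}+\mu_{u_0}\Big)\sum_{j\ge0}(j+1)\,\eps^j=O(1),
\]
which is \eqref{eq:logK}.\hfill$\blacksquare$

\section{Proof of the Converse in Theorem~\ref{thm:classes}}\label{app:classes}

By (A1), the final outcome of SIC does not depend on the order of its steps. We may thus assume that the decoder always takes the first available step in a fixed order of the packets. Regard a block as a single slot, whose state collects the $b$ slot states and whose marks include the slot index. This is a receiver with ideal cancellation in the sense of Sec.~\ref{sec:model}, and the decoder is an admissible controller for it.

Fix a block, let $N_a$ be the number of class-$a$ packets decoded in it, and apply Lemma~\ref{lem:order}. Read the merged list backwards, generating each reversed list as the beginning of an infinite i.i.d.\ sequence. Packets are then inserted one at a time into an empty block, and $N_a$ is at most the number of class-$a$ packets that can be decoded upon insertion. The $i$-th inserted packet of class $a$ has the $i$-th mark of its sequence. The succession of classes may depend on the marks, so we need an estimate that holds for all successions at once.

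For each $a$, discard the class-$a$ packets with index above $\rho_ab$, and let $e_a$ be their number. By (A3), this lowers the count for class $a$ by at most $e_a$. The numbers of packets inserted so far now follow a monotone lattice path $\bm n\le b\bm\rho$. Let $\Gamma$ be this path, scaled by $1/b$ and extended to $\bm\rho$.

Fix $\delta>0$ and let $h=\lceil\delta b\rceil$. Consider a grid point $\bm g\in(h\mathbb N)^J$ with $\bm g\le b\bm\rho$, a class $a$, and an index $g_a<i\le g_a+h$. Let $X_{\bm g,a,i}$ indicate that the $i$-th packet of class $a$ can be decoded when the only other packets in the block are the first $g_{a'}$ of each class $a'$. Given those packets and the states, the $X_{\bm g,a,i}$ are i.i.d.\ over $i$, with some mean $P_{\bm g,a}$.

This mean is an average over the $b$ slots. It depends on $O(b)$ independent marks and states, and changing one of them changes it by at most $2/b$. By the Efron--Stein inequality its variance is $O(1/b)$, and by Poisson approximation its expectation is $p_a(\bm g/b)+O(1/b)$. Define
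\[
\Xi:=\sum_{\bm g,a}\ \max_{I}\ \Big|\sum_{i\in I}\big(X_{\bm g,a,i}-p_a(\bm g/b)\big)\Big|,
\]
where $I$ ranges over the intervals of $\{g_a+1,\dots,g_a+h\}$. For fixed $\delta$ the number of pairs $(\bm g,a)$ is bounded. Doob's maximal inequality, applied conditionally to the partial sums of $X_{\bm g,a,i}-P_{\bm g,a}$, then gives $\E[\Xi]=O(\sqrt b)$. Note that $\Xi$ does not depend on the path.

Suppose that a class-$a$ packet is inserted at position $\bm n$, and let $\bm g=h\lfloor\bm n/h\rfloor$, coordinatewise. By (A3), it can be decoded only if $X_{\bm g,a,n_a+1}=1$. As the path is monotone, the indices of the class-$a$ packets associated with a given $\bm g$ form an interval. Moreover, $p_a(\bm g/b)$ exceeds the value of $p_a$ anywhere on the corresponding step of $\Gamma$ by at most $Jh/b$. There are at most $\rho_ab$ such steps, so
\[
N_a\le b\,v_a(\Gamma)+\rho_aJh+\Xi+e_a\qquad\text{for every }a .
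\]

Divide by $b$, take expectations and average over the blocks. The average of $\E[\bm v(\Gamma)]$ lies in $\mathcal C(\bm\rho)$ by convexity, and the other terms contribute $\rho_aJ\delta+o(1)$. The bound \eqref{eq:TN} holds for each class separately. Since $\delta$ is arbitrary, and $\mathcal C(\bm\rho)$ is compact and contains every non-negative vector dominated by one of its points, all limit points of the throughput vectors lie in $\mathcal C(\bm\rho)$.\hfill$\blacksquare$

\begin{thebibliography}{99}

\bibitem{Abramson} N.~Abramson, ``The ALOHA system: Another alternative for computer communications,'' in \emph{Proc. Fall Joint Computer Conf.}, 1970.

\bibitem{Casini} E.~Casini, R.~De~Gaudenzi, and O.~del Rio Herrero, ``Contention resolution diversity slotted ALOHA (CRDSA): An enhanced random access scheme for satellite access packet networks,'' \emph{IEEE Trans. Wireless Commun.}, vol.~6, no.~4, 2007.

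\bibitem{Liva} G.~Liva, ``Graph-based analysis and optimization of contention resolution diversity slotted ALOHA,'' \emph{IEEE Trans. Commun.}, vol.~59, no.~2, 2011.

\bibitem{NP} K.~R.~Narayanan and H.~D.~Pfister, ``Iterative collision resolution for slotted ALOHA: An optimal uncoordinated transmission policy,'' in \emph{Proc. ISTC}, 2012.

\bibitem{PLC} E.~Paolini, G.~Liva, and M.~Chiani, ``Coded slotted ALOHA: A graph-based method for uncoordinated multiple access,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~12, 2015.

\bibitem{SPL} \v{C}.~Stefanovi\'c, E.~Paolini, and G.~Liva, ``Asymptotic performance of coded slotted ALOHA with multi packet reception,'' arXiv:1710.02292, 2017.

\bibitem{LPLC} G.~Liva, E.~Paolini, M.~Lentmaier, and M.~Chiani, ``Spatially-coupled random access on graphs,'' in \emph{Proc. IEEE ISIT}, 2012.

\bibitem{Clazzer} F.~Clazzer, E.~Paolini, I.~Mambelli, and \v{C}.~Stefanovi\'c, ``Irregular repetition slotted ALOHA over the Rayleigh block fading channel with capture,'' arXiv:1706.09927, 2017.

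\bibitem{MCLH} A.~Munari, F.~Clazzer, G.~Liva, and M.~Heindlmaier, ``Multiple-relay slotted ALOHA: Performance analysis and bounds,'' arXiv:1903.03420, 2019.

\bibitem{Jakovetic} D.~Jakoveti\'c, D.~Bajovi\'c, D.~Vukobratovi\'c, and V.~Crnojevi\'c, ``Cooperative slotted Aloha for multi-base station systems,'' \emph{IEEE Trans. Commun.}, vol.~63, no.~4, 2015.

\bibitem{Yu} C.-H.~Yu, L.~Huang, C.-S.~Chang, and D.-S.~Lee, ``Poisson receivers: A probabilistic framework for analyzing coded random access,'' arXiv:2008.07561, 2020.

\bibitem{Chang} C.-M.~Chang, Y.-J.~Lin, C.-S.~Chang, and D.-S.~Lee, ``On the stability regions of coded Poisson receivers with multiple classes of users and receivers,'' arXiv:2107.10696, 2021.

\bibitem{Lee} C.-E.~Lee, K.-Y.~Liao, H.-W.~Yu, R.~Zhang, C.-S.~Chang, and D.-S.~Lee, ``Convolutional coded Poisson receivers,'' arXiv:2404.15756, 2024.

\bibitem{AKtB} A.~Ashikhmin, G.~Kramer, and S.~ten Brink, ``Extrinsic information transfer functions: Model and erasure channel properties,'' \emph{IEEE Trans. Inf. Theory}, vol.~50, no.~11, 2004.

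\bibitem{MMU} C.~M\'easson, A.~Montanari, and R.~Urbanke, ``Maxwell construction: The hidden bridge between iterative and maximum a posteriori decoding,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~12, 2008.

\bibitem{Foschini} G.~J.~Foschini, ``Layered space-time architecture for wireless communication in a fading environment when using multi-element antennas,'' \emph{Bell Labs Tech. J.}, vol.~1, no.~2, 1996.

\bibitem{KRU} S.~Kudekar, T.~Richardson, and R.~Urbanke, ``Wave-like solutions of general 1-D spatially coupled systems,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~8, 2015.

\bibitem{RU} B.~Rimoldi and R.~Urbanke, ``A rate-splitting approach to the Gaussian multiple-access channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~42, no.~2, 1996.

\bibitem{MM} J.~L.~Massey and P.~Mathys, ``The collision channel without feedback,'' \emph{IEEE Trans. Inf. Theory}, vol.~31, no.~2, 1985.

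\bibitem{LP} G.~Last and M.~Penrose, \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.

\end{thebibliography}

\end{document}
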